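\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\s}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cu}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\up}{\mathcal U\text{-prod}\,\omega}
\newcommand{\ww}{{}^\omega\omega}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{On the Cofinalities of Ultrapowers Below the Splitting Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrapower of the natural numbers has cofinality below the splitting number $\s$ exactly when the ultrafilter has a finite-to-one image that is a $P_{\bb^+}$-point. The cofinality is then the bounding number $\bb$, and $\s$ is regular or has cofinality $\bb$. We determine all values of $\g$, $\bb$, $\s$, and $\dd$ compatible with the existence of such an ultrapower. In our models the cofinalities of ultrapowers are precisely the regular cardinals in $\{\bb\}\cup[\s,\rr]\cup\{\dd\}$, which is the largest set that ZFC allows.
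\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``ultrafilter'' means a non-principal ultrafilter on $\omega$, and $\cf(\up)$ is the cofinality of the ultrapower of $\omega$ by $\cu$. Blass and Mildenberger \cite{BM} proved that this cofinality is never below the groupwise density number $\g$ and that it takes at most one value below the splitting number $\s$. We identify that value and the ultrafilters that produce it. The value can only be $\bb$, and the ultrafilters are those having a $P_{\bb^+}$-point as a finite-to-one image. When such an ultrafilter exists,
\[
\g\le\bb<\s\le\cf(\dd)\qquad\text{and}\qquad\cf(\s)\in\{\bb,\s\}.
\]

We then prove that these restrictions are optimal. Every assignment of values to $\g,\bb,\s,\dd$ that obeys them, with $\g$ and $\bb$ regular and uncountable, holds in a model where $\bb$ and all regular cardinals in $[\s,\dd]$ occur as cofinalities. The journal version of \cite{BM} also allows at most one cofinality above the unsplitting number $\rr$. We can realize both exceptional cofinalities together with all the regular cardinals in $[\s,\rr]$.

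Section 2 contains definitions and earlier results. The theorems of ZFC are proved in Section 3. In Section 4 we develop a way to preserve unbounded reals under Mathias forcing with filters that may be far from maximal. Section 5 uses it to construct the models.

\section{Preliminaries}

We write $f\le_\cu g$ if $\{n\mid f(n)\le g(n)\}\in\cu$. Thus $\cf(\up)$ is the least size of a $\le_\cu$-cofinal family in $\ww$. We always take such families to consist of non-decreasing functions. Let $\Spec$ be the set of all these cofinalities. Its members are regular cardinals between $\bb$ and $\dd$. We say that $g$ \emph{dominates} $f$ if $f(n)\le g(n)$ for all but finitely many $n$, and we write $\subseteq^*$ for inclusion modulo finite sets.

A set $Y$ \emph{splits} $X$ if $X\cap Y$ and $X-Y$ are infinite. The cardinal $\s$ is the least size of a family such that each infinite set is split by some member. The cardinal $\rr$ is the least size of a family of infinite sets that are not all split by one set. For the other characteristics see \cite{Bl}. We use the standard facts that $\g$ and $\bb$ are regular and uncountable, that $\s\le\dd$, and that $\mathfrak p\le\g\le\cf(\mathfrak c)$.

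An ultrafilter $\cu$ is a \emph{$P_\theta$-point} if every subfamily of size less than $\theta$ has a pseudo-intersection in $\cu$. For singular $\theta$, a $P_\theta$-point is a $P_{\theta^+}$-point, because a family of size $\theta$ can be handled in $\cf(\theta)$ smaller pieces. If $q:\omega\to\omega$ is finite-to-one, then $q(\cu)=\{X\mid q^{-1}[X]\in\cu\}$ gives the same cofinality as $\cu$, since $f\mapsto f\circ q$ embeds one ultrapower cofinally in the other.

Canjar \cite{Ca} and Roitman \cite{Ro} showed that, in the Cohen model, $\Spec$ contains all regular cardinals in $[\bb,\dd]$. In general there are the following restrictions.

\begin{theorem}[\cite{BM}]\label{bm}
$\Spec$ has no member below $\g$, at most one member below $\s$, and at most one member above $\rr$.
\end{theorem}

The first part of the next proposition is folklore and the second is due to Nyikos \cite{Ny}. Both are proved in \cite{BM}.

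\begin{proposition}\label{ny}
If $\cu$ is a $P_\theta$-point, then $\theta\le\s$. If moreover $\theta>\bb$, then $\cf(\up)=\bb$.
\end{proposition}

So a $P_{\bb^+}$-point gives a cofinality below $\s$. The forcing of Blass and Shelah \cite{BS} yields such a point in a model of $\bb<\s=\dd=\mathfrak c$; see the discussion in \cite{BRZ}.

For infinite $X\subseteq\omega$, let $\nu_X(n)$ be the least element of $X$ that is $\ge n$. We need two observations about these functions.

First, given $\cu$ and $g\in\ww$, cut $\omega$ into finite intervals $I_0,I_1,\dots$ with $g(k)\le\max I_{n+1}$ for $k\in I_n$. The intervals of one parity have their union in $\cu$. Merge each interval of that parity with its right neighbor, and let $q_g$ send the $n$th interval of the resulting partition to $n$. Then
\begin{equation}\label{const}
\{k\mid q_g\text{ is constant on }[k,g(k)]\}\in\cu,
\end{equation}
and consequently
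\begin{equation}\label{image}
\nu_X\le_\cu g\quad\text{implies}\quad q_g[X]\in q_g(\cu).
\end{equation}

Second, suppose $\mathcal C$ is $\le_\cu$-cofinal, $\mathcal A\subseteq\cu$, and every set in $\cu$ almost includes a member of $\mathcal A$. Then
\begin{equation}\label{domin}
\{g\circ\nu_A\mid g\in\mathcal C,\ A\in\mathcal A\}\text{ is a dominating family.}
\end{equation}
Indeed, if $f$ is non-decreasing and $f\le g$ on almost all of $A$, then $g\circ\nu_A$ dominates $f$.

To put cardinals into $\Spec$ we use the following form of the argument of \cite{Ca,Ro}. A \emph{Turing ideal} is a subset of $\ww$ that contains every function computable from finitely many of its members. We identify sets with their characteristic functions.

\begin{lemma}\label{canjar}
Let $\theta$ be regular and uncountable. If $\ww$ is the union of an increasing sequence $\langle W_i\mid i<\theta\rangle$ of Turing ideals, none of which is a dominating family, then $\theta\in\Spec$.
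\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $W_{i+1}$ contains a non-decreasing $h_i$ dominated by no member of $W_i$. If $f,A\in W_i$ and $A$ is an infinite set, then $f(n)<h_i(n)$ for infinitely many $n\in A$, since otherwise $f\circ\nu_A$ would dominate $h_i$. By induction on the largest index involved, any finitely many of the sets $\{n\mid f(n)<h_i(n)\}$, for $i<\theta$ and $f\in W_i$, have infinite intersection. Modulo an ultrafilter containing all these sets, the sequence of the $h_i$ is strictly increasing and cofinal.
\end{proof}

\section{The Exceptional Cofinality Is the Bounding Number}

We begin with a converse to Proposition~\ref{ny}. As in \cite{BM}, the proof builds a splitting family from the interval partitions attached to a cofinal family.

\begin{theorem}\label{char}
For any ultrafilter $\cu$, the following are equivalent.
\begin{enumerate}
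\item[(a)] $\cf(\up)<\s$.
\item[(b)] Some finite-to-one image of $\cu$ is a $P_{\bb^+}$-point.
\item[(c)] $\bb<\s$, and for each infinite cardinal $\theta<\s$ some finite-to-one image of $\cu$ is a $P_{\theta^+}$-point.
\end{enumerate}
When they hold, $\cf(\up)=\bb$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b). By Proposition~\ref{ny}, (b) implies $\cf(\up)=\bb<\s$. Since $\bb\le\cf(\up)$, the implication from (a) to (c) follows from this more precise statement:
\begin{itemize}
\item[$(*)$] If $\mathcal C$ is $\le_\cu$-cofinal and $|\mathcal C|\le\theta<\s$, then $q_g(\cu)$ is a $P_{\theta^+}$-point for some $g\in\mathcal C$.
\end{itemize}

Suppose not. For each $g\in\mathcal C$ choose $\mathcal A_g\subseteq q_g(\cu)$ of size at most $\theta$ with no pseudo-intersection in $q_g(\cu)$. A set in $q_g(\cu)$ has infinite intersection with each member of $\mathcal A_g$ and is not almost included in all of them. So it is split by one of them.

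Now let $X\subseteq\omega$ be infinite, and choose $g\in\mathcal C$ with $\nu_X\le_\cu g$. By \eqref{image}, $q_g[X]$ is split by some $A\in\mathcal A_g$. Hence $X$ is split by $q_g^{-1}[A]$. The sets $q_g^{-1}[A]$, for $g\in\mathcal C$ and $A\in\mathcal A_g$, therefore form a splitting family of size at most $\theta$. This contradicts $\theta<\s$.
\end{proof}

\begin{corollary}\label{upper}
The splitting number is a lower bound for $\Spec$ if and only if there is no $P_{\bb^+}$-point. In all cases,
\[
\Spec\subseteq\{\bb\}\cup[\s,\rr]\cup\{\dd\}.
\]
\end{corollary}

\begin{proof}
In view of Theorem~\ref{char}, we need only the known fact that a cofinality above $\rr$ equals $\dd$ (compare \cite{BM,Au}). Here is the argument. Let $\mathcal R$ be a family of $\rr<\cf(\up)$ infinite sets that are not all split by one set. Choose $g$ with $\nu_R\le_\cu g$ for all $R\in\mathcal R$, so that each $q_g[R]$ is in $q_g(\cu)$. If $Y\in q_g(\cu)$ and $R$ is not split by $q_g^{-1}[Y]$, then $q_g[R]\subseteq^*Y$. So \eqref{domin}, applied to $q_g(\cu)$, gives $\dd\le\rr\cdot\cf(\up)=\cf(\up)$.
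\end{proof}

An ultrafilter as in Theorem~\ref{char} also determines $\s$ and restricts its cofinality. The last inequality in part (c) below holds in general, by a theorem of Mildenberger \cite{Mi}; we include a short proof for the case at hand.

\begin{theorem}\label{split}
Suppose $\cf(\up)<\s$.
\begin{enumerate}
\item[(a)] $\s$ is the least size of a family $\mathcal A\subseteq\cu$ such that no function dominates all the $\nu_A$, $A\in\mathcal A$.
\item[(b)] Either $\cf(\s)=\bb$, or $\s$ is regular and some finite-to-one image of $\cu$ is a $P_\s$-point.
\item[(c)] $\g\le\bb<\s\le\cf(\dd)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a $\le_\cu$-cofinal family $\mathcal C$ of size $\bb$.

(a) Let $\mathcal A\subseteq\cu$ have size less than $\s$. By $(*)$ there are $q=q_g$ and an infinite $B$ with $B\subseteq^*q[A]$ for all $A\in\mathcal A$. The function
\[
n\mapsto\max q^{-1}\{\nu_B(q(n)+1)\}
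\]
dominates all the $\nu_A$.

For the other direction, let $\mathcal S$ be a splitting family of size $\s$. For $g\in\mathcal C$ and $Y\in\mathcal S$, let $A_{g,Y}$ be whichever of $q_g^{-1}[Y]$ and its complement belongs to $\cu$. Suppose $h$ dominates all the $\nu_{A_{g,Y}}$, and choose $g\in\mathcal C$ with $h\le_\cu g$. By \eqref{const}, the set $K$ of those $k$ for which $q_g$ is constant on $[k,h(k)]$ is infinite. Each $A_{g,Y}$ is a union of fibers of $q_g$ and meets almost every interval $[k,h(k)]$, so $K\subseteq^*A_{g,Y}$. Then no member of $\mathcal S$ splits $q_g[K]$, a contradiction.

(b) A union of fewer than $\bb$ bounded families is bounded, so (a) gives $\cf(\s)\ge\bb$. Suppose $\cf(\s)>\bb$. If no $q_g(\cu)$ with $g\in\mathcal C$ were a $P_\s$-point, there would be a single $\theta\in[\bb,\s)$ for which none is a $P_{\theta^+}$-point, contrary to $(*)$. So one of them is a $P_\s$-point. By Proposition~\ref{ny} it is not a $P_{\s^+}$-point, and therefore $\s$ is regular.

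(c) Theorems~\ref{bm} and~\ref{char} give $\g\le\bb<\s$. Suppose $\theta=\cf(\dd)<\s$. Replacing $\cu$ by an image, and $\mathcal C$ accordingly, we may assume that $\cu$ is a $P_{\theta^+}$-point. Write a dominating family as $\bigcup_{i<\theta}D_i$ with $|D_i|<\dd$. The family $\{g\circ h\mid g\in\mathcal C,\ h\in D_i\}$ is too small to be dominating. So by \eqref{domin} there is $A_i\in\cu$ such that no member of $D_i$ dominates $\nu_{A_i}$. If $A$ is an infinite pseudo-intersection of the $A_i$, then $\nu_A$ dominates every $\nu_{A_i}$. Thus no member of any $D_i$ dominates $\nu_A$, which is impossible.
\end{proof}

\section{Chains of Retractions}

To put a cardinal $\kappa<\s$ into $\Spec$, we shall add unsplit reals while keeping a chain of $\kappa$ non-dominating models. Matrix iterations \cite{BS,BF} accomplish this by Mathias forcing with ultrafilters. We must also keep many other chains non-dominating, so we need filters that involve only a small part of the current model. We obtain them by equipping the chain with retractions.

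Let $\B$ be a complete Boolean algebra. We regard $A\in\B^E$ as the name of a subset of $E$, with $A(x)$ the Boolean value of $x\in A$. Boolean operations and homomorphisms are applied to such names pointwise, and elements of $\B$ are identified with constant functions.

A \emph{retraction} onto a subalgebra is a Boolean homomorphism onto that subalgebra which fixes it pointwise. It need not preserve infinite joins. Sikorski's extension theorem has the following consequence. If a subalgebra is complete as a Boolean algebra and meets an ideal $J$ only in $0$, then there is a retraction onto it that vanishes on $J$.

Fix a regular uncountable $\tau$. Let $\Gamma$ be the set of $\gamma<\tau$ that are successors or have cofinality $\omega$. If $\gamma=\delta+1$, put $\gamma[n]=\delta$ for all $n\in\omega$. For limit $\gamma\in\Gamma$, let $\langle\gamma[n]\mid n\in\omega\rangle$ be increasing and cofinal in $\gamma$.

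A \emph{chain of height $\tau$} on a ccc complete Boolean algebra $\B$ consists of an increasing sequence $\langle\B_\gamma\mid\gamma\le\tau\rangle$ of complete subalgebras with $\B_\tau=\B$, retractions $r_{\gamma,n}:\B_\gamma\to\B_{\gamma[n]}$ for $\gamma\in\Gamma$ and $n\in\omega$, and names $c_\delta\in\B_{\delta+1}^\omega$ of infinite sets for $\delta<\tau$, subject to three conditions.
\begin{itemize}
\item[(C1)] If $\cf(\gamma)>\omega$, then $\B_\gamma=\bigcup_{\beta<\gamma}\B_\beta$.
\item[(C2)] If $\gamma\in\Gamma$ and $0\ne b\in\B_\gamma$, then $r_{\gamma,n}(b)\ne0$ for infinitely many $n$.
\item[(C3)] For each $\delta$ and $n$, $r_{\delta+1,n}(c_\delta(k))=0$ for all but finitely many $k$.
\end{itemize}
A chain on $\D$ \emph{extends} this one if $\B$ is a complete subalgebra of $\D$, $\B_\gamma\subseteq\D_\gamma$ for all $\gamma$, the new retractions extend the old, and the $c_\delta$ are the same.

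For the basic example, let $\B$ add Cohen subsets $c_\delta$ of $\omega$ for $\delta<\tau$, together with any other Cohen reals. Let $\B_\gamma$ be generated by all these reals except the $c_\delta$ with $\delta\ge\gamma$. The elements $c_\delta(k)$ are independent over $\B_\delta$, so we can choose $r_{\delta+1,n}$ sending $c_\delta$ to the $n$th finite subset of $\omega$. At limit $\gamma\in\Gamma$ choose arbitrary retractions. Condition (C2) holds at successors because a Cohen condition on $c_\delta$ agrees with infinitely many finite sets. It holds at limits because a Cohen condition in $\B_\gamma$ lies in $\B_{\gamma[n]}$ for all large $n$.

\begin{lemma}\label{unbounded}
In any chain, it is forced that no function in $V^{\B_\delta}$ dominates $\nu_{c_\delta}$.
\end{lemma}

\begin{proof}
Suppose $\dot f$ is a $\B_\delta$-name and a nonzero $b\in\B_{\delta+1}$ forces $\nu_{c_\delta}(k)\le\dot f(k)$ for all $k\ge k_0$. Choose $r=r_{\delta+1,n}$ with $r(b)\ne0$, and then $k\ge k_0$ with $r(c_\delta(j))=0$ for all $j\ge k$. Take a nonzero $a\le r(b)$ in $\B_\delta$ forcing $\dot f(k)=l$ for some $l$. The element
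\[
a\wedge b\wedge\bigwedge_{k\le j\le l}\neg c_\delta(j)
\]
is nonzero, because $r$ sends it to $a$. It forces $\nu_{c_\delta}(k)>\dot f(k)$, a contradiction.
\end{proof}

The next lemma provides a name of an ultrafilter that is compatible with the retractions.

\begin{lemma}\label{ultra}
For any chain there is a homomorphism $U:\B^\omega\to\B$ that fixes constants, vanishes on eventually zero sequences, maps each $\B_\gamma^\omega$ into $\B_\gamma$, and has the following property. If $\gamma\in\Gamma$, $A\in\B_\gamma^\omega$, and $U(A)\ne0$, then $U(r_{\gamma,n}A)\ne0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We define $U$ on $\B_\gamma^\omega$ by recursion. For $\gamma=0$ use Sikorski's theorem, and at uncountable cofinalities take unions. For $\gamma\in\Gamma$ consider the ideal
\[
J=\{A\in\B_\gamma^\omega\mid U(r_{\gamma,n}A)=0\text{ for all but finitely many }n\}.
\]
By (C2) it contains no nonzero constant, so there is a retraction of $\B_\gamma^\omega$ onto $\B_\gamma$ vanishing on $J$. The ideal contains the eventually zero sequences. For $\beta<\gamma$ and $A\in\B_\beta^\omega$, it also contains the symmetric difference of $A$ and the constant $U(A)$. So this retraction extends the part of $U$ already defined.
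\end{proof}

Fix such a $U$, and put
\[
A^*=(A\wedge U(A))\vee(\neg A\wedge\neg U(A)).
\]
Then $U(A^*)=1$, and $A^*$ is forced to be $A$ or its complement. The \emph{level} of $A$ is the least $\gamma$ with $A\in\B_\gamma^\omega$. By (C1) it is $0$ or belongs to $\Gamma$.

Call $\cG\subseteq\B^\omega$ \emph{$U$-closed} if $U(A)=1$ for all $A\in\cG$, and $(r_{\gamma,n}A)^*\in\cG$ for all $n$ whenever $A\in\cG$ has level $\gamma>0$. Any union of $U$-closed families is $U$-closed, and every $A^*$ belongs to a \emph{countable} $U$-closed family. These two facts will let us choose filters of the sizes we need.

We now describe the forcing to be iterated. A \emph{task} is a triple $t=(c,c',\cG)$, where $c,c'\in\B^\omega$ name infinite sets, $\cG\subseteq\B^\omega$, and every finite meet of members of $\cG$ names an infinite set. For $A\in\cG$, let $\hat A$ name
\[
\{(i,j,k)\in\omega^3\mid i\notin c\ \text{ or }\ j\notin c'\ \text{ or }\ k\in A\}.
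\]
Let $\cF^t$ be the set of finite meets of these names and of the \emph{tails} $\{(i,j,k)\mid i,j\ge l\}$, $l\in\omega$.

The Mathias forcing $\mathbb M(\cF^t)$ consists of pairs $(s,Z)$, where $s$ is a finite partial function from $\omega^3$ to $2$ and $Z\in\cF^t$. An extension enlarges $s$, shrinks $Z$, and takes the value $1$ at new points only if they lie in the old $Z$. This forcing is $\sigma$-centered, and its generic set $m_t\subseteq\omega^3$ is almost included in every $\hat A$. By genericity,
\[
X_t=\{k\mid(i,j,k)\in m_t\text{ for some }i\in c,\ j\in c'\}
\]
is an infinite pseudo-intersection of $\cG$. The definition is symmetric in $c$ and $c'$, which will allow us to treat two chains at once.

We say that $t$ \emph{fits} the chain and $U$ if $c'\in\B_0^\omega$ and one of the following holds.
\begin{itemize}
\item[(F1)] $c=\omega$ and $\cG$ is $U$-closed. In this case put $\cG_\gamma=\cG\cap\B_\gamma^\omega$.
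\item[(F2)] $c=c_\delta$ and $\cG\subseteq\B_\delta^\omega$ for some $\delta<\tau$. In this case put $\cG_\gamma=\emptyset$ for $\gamma\le\delta$ and $\cG_\gamma=\cG$ for $\gamma>\delta$.
\end{itemize}
Define $\cF^t_\gamma$ like $\cF^t$, using only the members of $\cG_\gamma$. It consists of $\B_\gamma$-names.

To extend chains we use the following criterion.

\begin{lemma}\label{criterion}
Let $\D$ be a ccc complete Boolean algebra. Let $\langle P_\gamma\mid\gamma\le\tau\rangle$ be an increasing sequence of subsets of $\D$, each containing $0$ and $1$ and closed under finite meets. Assume that the sequence is continuous at uncountable cofinalities and that $P_\tau$ is dense. For $\gamma\in\Gamma$ and $n\in\omega$, let $R_{\gamma,n}\subseteq P_{\gamma[n]}\times P_\gamma$, and assume:
\begin{enumerate}
\item[(i)] If $(q_j,p_j)\in R_{\gamma,n}$ for $j<k$, and a nonzero $a\in P_{\gamma[n]}$ is below all the $q_j$, then $a\wedge\bigwedge_{j<k}p_j\ne0$.
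\item[(ii)] For each nonzero $p\in P_\gamma$ there are infinitely many $n$ such that $(q,p)\in R_{\gamma,n}$ for some $q\ne0$.
\end{enumerate}
Then each $P_\gamma$ is dense in a complete subalgebra $\D_\gamma$, and there are retractions $r_{\gamma,n}:\D_\gamma\to\D_{\gamma[n]}$ such that {\rm(C1)} and {\rm(C2)} hold and $q\le r_{\gamma,n}(p)$ for all $(q,p)\in R_{\gamma,n}$.
\end{lemma}

\begin{proof}
We first show, by induction on $\gamma$, that every nonzero $p\in P_\gamma$ has a reduction in each $P_\beta$, $\beta\le\gamma$. By this we mean a nonzero element of $P_\beta$ all of whose nonzero extensions in $P_\beta$ meet $p$. This is trivial if $\beta=\gamma$, and it follows from continuity if $\cf(\gamma)>\omega$. Otherwise take $(q,p)\in R_{\gamma,n}$ with $q\ne0$ and $\gamma[n]\ge\beta$. By (i) and closure under meets, a reduction of $q$ in $P_\beta$ is also a reduction of $p$.

It follows that maximal antichains of $P_\beta-\{0\}$ are maximal in $\D$. So the joins of subsets of $P_\beta$ form a complete subalgebra $\D_\beta$. Condition (C1) follows from ccc.

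Let $J$ be the ideal of $\D_\gamma$ generated by the elements $q\wedge\neg p$ with $(q,p)\in R_{\gamma,n}$. Suppose a nonzero $a\in\D_{\gamma[n]}$ lies below a finite join $\bigvee_j(q_j\wedge\neg p_j)$ of generators. Shrink $a$ to a nonzero member of $P_{\gamma[n]}$ that is below or disjoint from each $q_j$, and discard the indices of the second kind. By (i), $a\wedge\bigwedge_jp_j$ is nonzero. But it is both below the join and disjoint from it, a contradiction.

Thus Sikorski's theorem gives a retraction $r_{\gamma,n}$ vanishing on $J$. It satisfies $q\le r_{\gamma,n}(p)$ for $(q,p)\in R_{\gamma,n}$, and (C2) follows from (ii).
\end{proof}

\begin{proposition}\label{extend}
\hfill
\begin{enumerate}
\item[(a)] Let $T$ be a set of tasks that fit a chain on $\B$ and a fixed $U$. Let $\D$ be the completion of $\B*\prod_{t\in T}\mathbb M(\cF^t)$, where the product has finite support. Then the chain extends to a chain on $\D$ in which $\D_\gamma$ is the completion of $\B_\gamma*\prod_{t\in T}\mathbb M(\cF^t_\gamma)$.
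\item[(b)] Suppose we have chains on algebras $\B^\xi$, $\xi<\eta$, each extending the earlier ones, and the completion $\D$ of $\bigcup_\xi\B^\xi$ is ccc. Then they have a common extension to $\D$ in which $\bigcup_\xi\B^\xi_\gamma$ is dense in $\D_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we apply Lemma~\ref{criterion}, with $R_{\gamma,n}$ containing all pairs $(r(b),b)$ for the old retractions $r$ with indices $\gamma,n$. The new retraction is then at least the old one on both $b$ and $\neg b$, so it extends the old one. In particular (C3) is preserved.

For (b), let $P_\gamma=\bigcup_\xi\B^\xi_\gamma$ and use only these pairs. Condition (ii) is (C2). Condition (i) holds because a sufficiently late old retraction sends $a\wedge\bigwedge_jp_j$ to $a$.

For (a), the algebra $\D$ is ccc, since a finite support product of $\sigma$-centered forcings is ccc. View the product as adding one set $m\subseteq E=T\times\omega^3$. Let $\cF_\gamma$ consist of the $Z\in\B_\gamma^E$ whose section at $t$ belongs to $\cF^t_\gamma$ for all $t$ and is $\omega^3$ for all but finitely many $t$. For $Z\in\cF_\tau$ and a finite partial function $s$ from $E$ to $2$, let $[s,Z]\in\D$ be the corresponding condition. It is the Boolean value of the statement that the characteristic function of $m$ extends $s$ and $m-\dom(s)\subseteq Z$. Note that $b\wedge[s,Z]\ne0$ for every nonzero $b\in\B$.

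For $u\supseteq s$ write
\[
Z\langle u,s\rangle=\bigwedge\{Z(x)\mid u(x)=1,\ x\notin\dom(s)\}.
\]
If $u=s\cup s'$ is a function, then
\begin{equation}\label{meet}
[s,Z]\wedge[s',Z']=Z\langle u,s\rangle\wedge Z'\langle u,s'\rangle\wedge[u,Z\wedge Z'].
\end{equation}
Otherwise the meet is $0$. Hence the sets
\[
P_\gamma=\{b\wedge[s,Z]\mid b\in\B_\gamma,\ Z\in\cF_\gamma,\ s\text{ as above}\}
\]
are closed under meets, and they satisfy the other assumptions on the $P_\gamma$ in Lemma~\ref{criterion}. Formula \eqref{meet} also shows that compatibility in $P_\gamma$ agrees with compatibility in $\B_\gamma*\prod_t\mathbb M(\cF^t_\gamma)$. So $\D_\gamma$ will have the asserted form.

Write $r$ for $r_{\gamma,n}$. Let $R_{\gamma,n}$ consist of the pairs $(a\wedge[s,Y],\ b\wedge[s,Z])$ with $a\in\B_{\gamma[n]}$, $Y\in\cF_{\gamma[n]}$, $b\in\B_\gamma$, $Z\in\cF_\gamma$, and
\[
a\le r(b),\qquad a\wedge Y\le rZ.
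\]
Taking $s=\emptyset$ and $Y=Z=E$ gives the pairs $(r(b),b)$.

To check (i), take finitely many such pairs, indexed by $j$, and a nonzero $e\wedge[u,W]\in P_{\gamma[n]}$ below their first components. After extending $u$ by zeros we may assume that its domain includes each $\dom(s_j)$, and so $u\supseteq s_j$. By \eqref{meet},
\[
0\ne e\wedge\bigwedge_j\bigl(a_j\wedge Y_j\langle u,s_j\rangle\bigr)
\le r\Bigl(e\wedge\bigwedge_j\bigl(b_j\wedge Z_j\langle u,s_j\rangle\bigr)\Bigr).
\]
The argument of $r$ is therefore nonzero. By \eqref{meet} again, so is the meet of $e\wedge[u,W]$ with all the $b_j\wedge[s_j,Z_j]$.

To check (ii), let $b\wedge[s,Z]\in P_\gamma$ be nonzero. Write $Z$ as a finite meet of generators, each of which is a tail or some $\hat A$ in one section and is trivial in the others. The generators are of three kinds:
\begin{itemize}
\item those that belong to $\cF_\beta$ for some $\beta<\gamma$;
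\item those coming from a task of type (F2) with $\gamma=\delta+1$;
\item those coming from names $A_1,\dots,A_k$ of level $\gamma$ in tasks of type (F1).
\end{itemize}
Since $U(b\wedge A_1\wedge\dots\wedge A_k)=b\ne0$, Lemma~\ref{ultra} gives infinitely many $n$ for which
\[
a=r(b)\wedge U(rA_1)\wedge\dots\wedge U(rA_k)\ne0.
\]
For each sufficiently large such $n$, form $Y\in\cF_{\gamma[n]}$ from $Z$ as follows. Keep the generators of the first kind, which $r$ fixes. Replace each generator of the second kind by a tail included in its image under $r$; such a tail exists by (C3). Replace each $\widehat{A_j}$ by $\widehat{(rA_j)^*}$. This last name is available because the family is $U$-closed. Its meet with $a$ is below $r\widehat{A_j}$, because $a\le U(rA_j)$ and $r$ fixes the $c$ and $c'$ of that task. Thus $a\wedge Y\le rZ$, as required.
\end{proof}

\section{The Restrictions Are Optimal}

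\begin{theorem}\label{main}
Assume GCH. Let $\sigma\le\kappa<\lambda\le\mu\le\rho$ be uncountable cardinals such that $\sigma$ and $\kappa$ are regular, $\cf(\lambda)\in\{\kappa,\lambda\}$, $\cf(\mu)\ge\lambda$, and $\rho$ is regular or equal to $\mu$. There is a ccc forcing extension in which
\[
\g=\sigma,\qquad\bb=\kappa,\qquad\s=\lambda,\qquad\rr=\mu,\qquad\dd=\rho,
\]
and $\Spec$ is the set of all regular cardinals in $\{\kappa\}\cup[\lambda,\mu]\cup\{\rho\}$.
\end{theorem}

Besides Section 4, the proof uses two existing ideas. One is iteration with partial memory, as in \cite{Sh}. The other, needed when $\lambda$ is singular, is to impose a separate size bound on each row of a matrix, as Dow and Shelah do in \cite{DS}.

\begin{proof}
Fix a cardinal $\chi>\rho$ of cofinality $\sigma$, so that $\chi^{<\sigma}=\chi$. Let $\pi$ be the least regular cardinal $\ge\lambda$; then $\pi\le\cf(\mu)$. Choose a non-decreasing sequence $\langle\lambda_\beta\mid\beta<\kappa\rangle$ of regular cardinals in $(\kappa,\lambda]$ such that every cardinal below $\lambda$ is below one of them. For regular $\lambda$ the sequence can be constant. Put $\lambda_\kappa=\pi$.

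A \emph{label} is a sequence $a=\langle a_\beta\mid\beta\le\kappa\rangle$ with $a_\beta\subseteq\mu$ and $|a_\beta|<\lambda_\beta$. By GCH there are $\mu$ labels.

\medskip\noindent\emph{The iteration.}
We construct a finite support iteration of length $\pi$, with complete algebras $\B^\xi$ for $\xi\le\pi$. The initial algebra adds Cohen reals $c_\delta$ $(\delta<\kappa)$, $c'_\varepsilon$ $(\varepsilon<\rho)$, $d_\zeta$ $(\zeta<\mu)$, and $\chi$ further Cohen reals. The basic example gives two chains on it. One, $\langle\B_\beta\rangle$, has height $\kappa$ and uses the $c_\delta$. The other, $\langle\B'_\varepsilon\rangle$, has height $\rho$ and uses the $c'_\varepsilon$. The distinguished reals of each chain have level $0$ in the other.

If $\rho=\mu$, we do without the second chain. In that case read $\omega$ for $c'_\varepsilon$ and the whole algebra for $\B'_\varepsilon$, and omit the tasks (T2) below.

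At each stage we choose $U$ and $U'$ for the two chains by Lemma~\ref{ultra} and force with a set of tasks that fit both. For the second chain, the roles of $c$ and $c'$ are interchanged. Proposition~\ref{extend} carries both chains through successor and limit stages. We omit the superscript $\xi$ when the stage is clear.

For $\beta\le\kappa$, Proposition~\ref{extend} shows that the algebras $\B^\xi_\beta$ also come from a finite support iteration, which we call \emph{row $\beta$}. Its coordinates are the initial Cohen reals, except the $c_\delta$ with $\delta\ge\beta$, followed by the tasks, well-ordered stage by stage. The task $t$ contributes $\mathbb M(\cF^t_\beta)$. We use the dense set of conditions whose value at each task $t$ in their domain is an actual pair $(s,Z)$ with $Z\in\cF^t_\beta$.

We keep track of dependence on the $d_\zeta$ by sets $S_\beta(\cdot)\subseteq\mu$. Put $S_\beta(d_\zeta)=\{\zeta\}$, and $S_\beta(x)=\emptyset$ for the other initial coordinates $x$. At the first stage at which a name $A$ belongs to $\B_\beta^\omega$, choose for each $k$ a maximal antichain deciding $k\in A$ in the part of row $\beta$ constructed so far. Let $S_\beta(A)$ be the union of the $S_\beta(x)$ over the countably many coordinates $x$ occurring in these antichains. For a task $t=(c,c',\cG)$ put
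\[
S_\beta(t)=\bigcup\{S_\beta(A)\mid A\in\cG_\beta\}.
\]
A name $A$ \emph{obeys} the label $a$ if $S_\beta(A)\subseteq a_\beta$ for all $\beta\le\kappa$ with $A\in\B_\beta^\omega$. It \emph{obeys $a$ above $\delta$} if this holds for all such $\beta>\delta$.

Finally, identify $\omega$ with $\omega^2$, and let $\mathcal H$ be the filter generated by the sets
\[
H_{f,l}=\{(i,j)\mid i\ge l,\ j\ge f(i)\}\qquad(f\in\ww,\ l\in\omega).
\]

At every stage we use the following tasks, for all labels $a$, all $\delta<\kappa$, and all $\varepsilon<\rho$.
\begin{itemize}
\item[(T1)] $(\omega,c'_\varepsilon,\cG)$, where $\cG$ is the union of all $U$-closed subsets of $(\B'_\varepsilon)^\omega$ whose members obey $a$.
\item[(T2)] $(c_\delta,\omega,\cG)$, where $\cG$ is the union of all $U'$-closed subsets of $\B_\delta^\omega$ whose members obey $a$.
\item[(T3)] $(c_\delta,c'_\varepsilon,\cG)$, where $\cG$ consists of all names in $(\B_\delta\cap\B'_\varepsilon)^\omega$ that obey $a$ above $\delta$ and are forced to belong to $\mathcal H$.
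\item[(T4)] All tasks $(c_\delta,c'_\varepsilon,\cG)$ with $\cG\subseteq(\B_\delta\cap\B'_\varepsilon)^\omega$ and $|\cG|<\sigma$.
\end{itemize}
All these tasks fit both chains. For the first three types, $S_\beta(t)\subseteq a_\beta$. For the fourth, $S_\beta(t)$ is a union of fewer than $\sigma$ earlier sets $S_\beta(A)$. By induction and the regularity of $\lambda_\beta$,
\begin{equation}\label{small}
|S_\beta(A)|<\lambda_\beta\quad\text{for every name $A$ in row $\beta$.}
\end{equation}
In particular, at any stage, any $\kappa$ names obey a common label.

This completes the construction. Let $V_\beta$ be the extension given by row $\beta$, so that $V_\kappa$ is the final model. By ccc, $\B_\beta^\pi=\bigcup_{\xi<\pi}\B_\beta^\xi$.

\medskip\noindent\emph{Claim 1.}
If $A_1,\dots,A_k$ are names in row $\beta$ and $\zeta<\mu$ lies in none of the $S_\beta(A_j)$, then $d_\zeta$ is Cohen generic over $V[A_1,\dots,A_k]$.

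Let $\mathbb P$ be row $\beta$, and let $\mathbb P(K)$ consist of the conditions with domain included in $K$. Suppose $K$ contains all the coordinates $c_\delta$ and $c'_\varepsilon$ of the row. Suppose also that, with each task, it contains all coordinates in the antichains chosen for the names in that task's $\cG_\beta$. We check, by induction along the row, that restriction to $K$ preserves order and that $\mathbb P(K)$ is a complete suborder of $\mathbb P$.

If $q\in\mathbb P(K)$ extends $p\restriction K$, then $q$ together with the part of $p$ outside $K$ extends both $p$ and $q$. So completeness follows from preservation of order. For the latter, let $p'\le p$ and let $t\in K\cap\dom(p)$ be a task. The part of $p'$ below $t$ forces $p'(t)\le p(t)$. By the induction hypothesis, this is an absolute statement about names over the part of $\mathbb P(K)$ below $t$. By the compatibility just observed, it is already forced by the part of $p'\restriction K$ below $t$.

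Apply this to $K=\{x\mid\zeta\notin S_\beta(x)\}$ and to $K\cup\{d_\zeta\}$. Both give complete suborders, and the second is the product of the first with Cohen forcing. The $A_j$ are $\mathbb P(K)$-names, so Claim 1 follows.

\medskip\noindent\emph{Claim 2.}
In the final model there is a family of at most $\rho$ functions with the following property. For every $\delta<\kappa$, every set $D\subseteq\ww\cap V_\delta$ of size less than $\lambda$ is dominated by a single member of the family.

There are at most $\rho$ tasks $t$ of type (T3) in the whole iteration. For each of them such that $X_t\subseteq\omega^2$ has unbounded first coordinates, let $h_t(n)$ be the second coordinate of some $(i,j)\in X_t$ with $i\ge n$. These functions form the required family.

To see this, we may assume that $D$ is nonempty and that its members are non-decreasing. By ccc, $D$ is covered by the values of a ground model set of fewer than $\lambda$ names in row $\delta$. Increase $\delta$ so that the number of these names is less than $\lambda_\delta$. The corresponding names for the sets $H_{f,l}$ all appear by some stage. There they lie in one $(\B'_\varepsilon)^\omega$, and by \eqref{small} they obey one label above $\delta$. So for some task $t$ of type (T3), $X_t\subseteq^*H_{f,l}$ for all $f\in D$ and $l\in\omega$. Then $h_t$ is defined and dominates every member of $D$. This proves Claim 2.

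\medskip\noindent\emph{The required cofinalities occur.}
Each real belongs to some $V_\beta$ with $\beta<\kappa$. So Lemmas~\ref{unbounded} and~\ref{canjar} give $\kappa\in\Spec$. If $\rho>\mu$, the second chain gives $\rho\in\Spec$ in the same way.

Let $\theta\in[\lambda,\mu]$ be regular, so that $\theta\ge\pi$. For $i<\theta$, let $W_i$ be the Turing ideal generated by the values of the names $A$ with $S_\kappa(A)\cap\theta\subseteq i$. These ideals cover $\ww$ by \eqref{small}. By Claim 1, no member of $W_i$ dominates $\nu_{d_i}$. Lemma~\ref{canjar} gives $\theta\in\Spec$.

\medskip\noindent\emph{The values of $\bb$ and $\s$.}
Given $\kappa$ names $A$ of subsets of $\omega$, go to a stage at which they have all appeared. The names $A^*$ lie in a $U$-closed family of size at most $\kappa$. This family is included in some $(\B'_\varepsilon)^\omega$, and its members obey one label. So a task of type (T1) adds an infinite set split by none of the given sets. Hence $\kappa<\s$. Since $\kappa\in\Spec$, Theorem~\ref{char} shows that $\bb=\kappa$ and that there is a $P_{\kappa^+}$-point $\cu$, with $\cf(\up)=\kappa$.

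Some $\cu\cap V_\delta$ with $\delta<\kappa$ is a base for $\cu$. Otherwise choose, for each $\delta$, a set $A_\delta\in\cu$ with no subset in $\cu\cap V_\delta$. These sets have a pseudo-intersection in $\cu$, which lies in some $V_\delta$. Deleting finitely many points from it gives a subset of $A_\delta$ in $\cu\cap V_\delta$, a contradiction.

By Claim 2, it follows that for any fewer than $\lambda$ sets $A\in\cu$, one function dominates all the $\nu_A$. Theorem~\ref{split}(a) now gives $\s\ge\lambda$. On the other hand, every infinite set has a name in some row $\beta<\kappa$. By \eqref{small} and Claim 1, it is split by some $d_\zeta$ with $\zeta<\lambda$. Thus $\s=\lambda$.

\medskip\noindent\emph{The values of $\rr$ and $\dd$.}
Since $\pi\le\cf(\mu)$, fewer than $\mu$ of the sets $S_\kappa(A)$ cannot cover $\mu$. So, given fewer than $\mu$ reals, some $d_\zeta$ is Cohen generic over each of them. This gives $\rr\ge\mu$ and $\dd\ge\mu$. If $\rho>\mu$, then $\dd\ge\rho$ because $\rho\in\Spec$. Claim 2 gives $\dd\le\rho$, so $\dd=\rho$.

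Suppose $\rho>\mu$, and let $A$ name a subset of $\omega$ at some stage. The name $A^*$ formed with $U'$ lies in a countable $U'$-closed family. This family is included in some $\B_\delta^\omega$ with $\delta<\kappa$, and its members obey one label. So $A$ fails to split $X_t$ for some task $t$ of type (T2). There are at most $\mu$ such tasks in the whole iteration, and therefore $\rr\le\mu$. If $\rho=\mu$, the tasks of type (T1) serve the same purpose, as there are then at most $\mu$ of them.

\medskip\noindent\emph{The value of $\g$.}
Each stage has at most $\chi$ tasks, and all the algebras have size $\chi$. So $\mathfrak c=\chi$ and $\g\le\cf(\mathfrak c)=\sigma$. Any family of fewer than $\sigma$ sets with infinite finite intersections receives an infinite pseudo-intersection from a task of type (T4). Hence $\sigma\le\mathfrak p\le\g$.

All five characteristics have the required values, and Corollary~\ref{upper} shows that $\Spec$ has no members besides those found above.
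\end{proof}

\begin{corollary}\label{complete}
Assume GCH. For cardinals $\sigma,\kappa,\lambda,\rho$, the following are equivalent.
\begin{enumerate}
\item[(a)] In some ccc extension, $(\g,\bb,\s,\dd)=(\sigma,\kappa,\lambda,\rho)$ and some ultrapower of $\omega$ has cofinality below $\s$.
\item[(b)] $\sigma$ and $\kappa$ are regular and uncountable, $\sigma\le\kappa<\lambda\le\cf(\rho)$, and $\cf(\lambda)\in\{\kappa,\lambda\}$.
\end{enumerate}
When they hold, the extension can be chosen so that $\Spec$ consists of $\bb$ and all regular cardinals in $[\s,\dd]$.
\end{corollary}

\begin{proof}
Theorem~\ref{split} shows that (a) implies (b). The rest is Theorem~\ref{main} with $\mu=\rho$.
\end{proof}

\begin{remark}
Both alternatives in Theorem~\ref{split}(b) occur. For example, Theorem~\ref{main} gives a model with $\aleph_1\in\Spec$ and $\s=\aleph_{\omega_1}$. That model has no $P_\s$-point, so the image in Theorem~\ref{char}(c) cannot always be chosen independently of $\theta$. Corollary~\ref{complete} is a complete answer for $\g$, $\bb$, $\s$, and $\dd$, but for $\rr$ we have treated only the values up to $\dd$ whose cofinality is at least $\s$. Our models also make $\Spec$ as large as possible, and they do not decide which smaller sets can occur when $\Spec$ has a member below $\s$.
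\end{remark}

\end{document}
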